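# String Order and Edge States of a Narrow Dipolar Gas from the Microscopic Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive dipoles in a narrow trap are predicted to form a quantum zigzag whose order is visible only to a string operator. The prediction rests on bosonization and on numerics for lattice ladders. We prove it for the continuum Hamiltonian of bosons or fermions in a planar hard-wall channel, keeping the full $1/r^3$ interaction, the gapless axial motion and particle exchange. At strong coupling every ground state has string order, uniformly in the particle number, while the local displacement has no Bragg peak at any nonzero wave vector. The ground state belongs to a doublet whose splitting is exponentially small in the length of the chain. Single-particle tunneling is gapped in the bulk, and its subgap weight is exponentially confined to the ends. The proof is a Peierls argument that needs neither a spectral gap nor a positive path integral.

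## I. Introduction

A chain of repelling dipoles buckles into a zigzag when its transverse confinement is weak enough. In a quantum gas the particles also fluctuate along the axis, and this melts the crystal. Ruhman, Dalla Torre, Huber and Altman [1] argued that the zigzag survives as a non-local order, accompanied by low-energy edge states and a single-particle gap. They obtained these results from a long-wavelength field theory and checked the string order numerically on a ladder with nearest-neighbor interactions.

Here we ask whether these properties follow from the Schrödinger equation itself. There are three obstacles. The phonons are gapless, so stability theorems for gapped phases do not apply. The interaction is singular and has infinite range. For fermions, the imaginary-time histories carry signs.

We overcome all three for a narrow channel with hard walls. The control parameter $\lambda$ is the ratio of the domain-wall energy to the transverse kinetic energy. For large $\lambda$ we prove that the string correlation differs from its maximum by at most $Ce^{-c\sqrt\lambda}$ at all distances. We also prove the edge doublet and the bulk tunneling gap. For small $\lambda$ the string correlation is small, so the scale of the threshold is correct.

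Several earlier works are closely related. The dipolar zigzag was studied by Monte Carlo methods [2], and its electronic analog by field theory [3,4]. Matrix product calculations on a dipolar ladder found local and string order together at the sizes studied [5]. Later work on the phonon coupling concentrated on the transition [6]. Order in the particle frame is now understood as a form of gapless topological order [7–9]. It can be established exactly in special models, such as the $t$-$J_z$ chain, where the sequence of spins is conserved [10].

On the rigorous side, quantum Pirogov–Sinai theory treats perturbations of gapped classical lattice models [11]. Yin and Lucas [12] recently proved symmetry breaking in gapless magnets, but they require a macroscopic energy barrier, which a chain lacks. To our knowledge the zigzag phase has not previously been derived from a continuum Hamiltonian.

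We borrow three ideas: the use of local energy bounds in a quantum Peierls argument [13], exponential weights for semigroups [14], and the uncertainty-relation argument against crystalline order [15]. The new steps are a local energy inequality for the dipolar gas and a contour expansion that uses only operator norms.

Section II defines the model and states the results. Section III gives the energy inequality and locates the ordering threshold. Section IV derives the string order, Sec. V treats the edges, and Sec. VI concludes. The longer estimates are in the appendices.

## II. Model Hamiltonian

We consider $N\ge2$ identical bosons or spinless fermions in the strip $|y|<w/2$, with Dirichlet walls. The dipoles are normal to the plane and repel as $d^2/r^3$. A constant force $F$ presses on the two outermost particles. With the length unit $\ell_0=(3d^2/F)^{1/4}$ and the energy unit $\hbar^2/m\ell_0^2$,

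$$H=-\frac12\sum_i\nabla_i^2+gU,\qquad U=\sum_{i<j}\frac1{r_{ij}^3}+3(x_N-x_1), \tag{1}$$

where $g=md^2/\hbar^2\ell_0$. Particles are labeled by rank, $x_1<\dots<x_N$. This only names the coordinates: particles may pass each other, and $y_k$ jumps when they do.

We define $H$ by its quadratic form. After removal of the axial center of mass its spectrum is discrete. Let $\Psi$ be any normalized ground state, $E_0$ its energy, and $\langle\cdot\rangle$ the expectation in $\Psi$.

The spacing of the classical linear chain lies between $1$ and $1.06$ (Appendix A). Thus $g$ is essentially the parameter $R_s$ of Ref. [1], and

$$\lambda=gw^4 \tag{2}$$

is their rotor coupling up to a numerical factor. We write

$$a_k=x_{k+1}-x_k,\quad \sigma_k=\operatorname{sgn}y_k,\quad \eta_k=(-1)^k\,2y_k/w,\quad \tau_k=\operatorname{sgn}\eta_k .$$

Up to an overall sign, $\tau_i\tau_j$ is $\sigma_i\sigma_j$ times the parity of the number of particles in between. It is therefore the string operator. Constants $C$ may change from line to line. They are absolute unless stated otherwise.

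**Theorem 1.** There are constants $w_0,\lambda_0,c,C>0$ such that the following holds for $w\le w_0$ and $\lambda\ge\lambda_0$, for both statistics and all $N$, with $\kappa=c\sqrt\lambda$.

(a) For all $i,j$,

$$\langle\tau_i\tau_j\rangle\ge1-Ce^{-\kappa}. \tag{3}$$

(b) The state $\sigma_1\Psi$ has weight at least $1-Ce^{-\kappa}$ at excitation energies below $C\sqrt g\,e^{-\kappa(N-2)}$.

(c) Let $\mathcal C$ be an operator of norm at most one that inserts a particle between ranks $k$ and $k+1$ and preserves the signs of the others. That is, $\sigma_j\mathcal C=\mathcal C\sigma_j$ for $j\le k$, and $\sigma_{j+1}\mathcal C=\mathcal C\sigma_j$ for $j>k$. Let $P_<$ project on the $(N+1)$-particle states with excitation energy at most $gw^2/224$. Then

$$\|P_<\mathcal C\Psi\|^2\le Ce^{-\kappa\min(k,N-k)}. \tag{4}$$

**Theorem 2.** For all $g,w>0$ and $q\neq0$,

$$S(q)\equiv\frac1{N^2}\Big\langle\Big|\sum_j\frac{2y_j}{w}e^{iqx_j}\Big|^2\Big\rangle\le\frac{C_{g,w}\,(1+|q|^{-1})}{\sqrt{\ln N}} . \tag{5}$$

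## III. Estimation of the ordering threshold

A domain wall costs a potential energy of order $gw^2$. The transverse kinetic energy is of order $w^{-2}$, and the axial zero-point energy is of order $\sqrt g$ per particle. Both are small in comparison when $\lambda\gg1$. We need this comparison as an operator inequality.

Because $\eta_k$ jumps under exchange, we use a continuous substitute. With $\chi(a)=\min(1,2a)$ and $\chi(a_0)=\chi(a_N)=1$, set

$$Y_k=\chi(a_{k-1})\chi(a_k)\eta_k,\qquad D_k=1-Y_kY_{k+1}. \tag{6}$$

The function $Y_k$ vanishes wherever $\eta_k$ jumps. Hence $Y_k$ and $D_k$ are symmetric Lipschitz functions, with gradients at most $C/w$. Each depends on at most four consecutive particles. They satisfy $0\le D_k\le2$ and

$$D_k\ge1\ \text{ if }\tau_k\ne\tau_{k+1},\qquad |Y_k|+D_l\ge1\ \text{ for }l\in\{k-1,k\}. \tag{7}$$

Appendices A and B prove that, for small $w$, large $\lambda$ and **every** set $A$ of bonds,

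$$H-E_0\ \ge\ \Delta\sum_{k\in A}(D_k-\beta),\qquad \Delta=\frac{gw^2}{8},\quad \beta=C(\lambda^{-1/3}+w^2). \tag{8}$$

The error is proportional to $|A|$ and not to $N$. This is what replaces a spectral gap.

The condition on $\lambda$ cannot be dropped. For $w\le w_0$, $g\ge1$ and $\lambda\le1$,

$$N^{-2}\sum_{i,j}|\langle\tau_i\tau_j\rangle|\le N^{-1}+C\lambda^{1/4}. \tag{9}$$

To see this, let $U_*$ be the minimum of $U$ for the linear chain. Place axial wave packets of width $g^{-1/4}/4$ at its equilibrium positions, all in the lowest transverse mode. This gives $E_0\le gU_*+N\pi^2/2w^2+CN\sqrt g$. Equation (A3) gives $U\ge U_*-Cw^2N$.

Let $Q_i$ project particle $i$ on its excited transverse modes, which cost at least $3\pi^2/2w^2$. The two bounds imply $N^{-1}\sum_i\langle Q_i\rangle\le C\sqrt\lambda$. The lowest mode is even, so $\sigma_i=Q_i\sigma_i+(1-Q_i)\sigma_iQ_i$. Thus $|\langle\sigma_i\sigma_j\rangle|\le2\langle Q_i\rangle^{1/2}$ for $i\ne j$, and (9) follows.

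## IV. String order

Let $\mathcal E$ be the quadratic form of $H-E_0$. For a bounded, real, symmetric Lipschitz function $G$, the product rule gives

$$\operatorname{Re}\mathcal E(G^2\phi,\phi)=\mathcal E(G\phi)-\tfrac12\langle\phi|\,|\nabla G|^2|\phi\rangle . \tag{10}$$

In particular, $\mathcal E(G\Psi)=\frac12\langle|\nabla G|^2\rangle$.

*One time step.* Put $s=c_1\sqrt\lambda$, with $c_1$ small, and let

$$\delta=2s/\Delta=16c_1/\sqrt g,\qquad T=e^{-\delta(H-E_0)}.$$

Draw a ladder whose two rows carry the values of $\tau_k$ before and after $T$. Call an edge *broken* if its two sites carry opposite values. Let the projectors $\Pi$ and $\Pi'$ prescribe some of the values in the earlier and later row. If the prescribed values break $b$ edges, we claim that

$$\|\Pi'T\Pi\|\le e^{-sb/6}. \tag{11}$$

One of the two rows, or the set of rungs, contains $n\ge b/3$ of these edges. Taking the adjoint exchanges the rows, so there are two cases.

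- For $n$ edges in the later row, set $f=0$ and $h=s\sum D_k$, summed over those bonds.
- For $n$ rungs, set $f=s\sum\tau'_kY_k$ and $h=s\sum D_{\min(k,N-1)}$, summed over those rungs. Here $\tau_k'$ is the prescribed later value.

In both cases $f\le0$ on the range of $\Pi$, and by (7) $f+h\ge sn$ on the range of $\Pi'$. Each bond occurs at most twice in $h$, so (8) gives $h/\delta\le H-E_0+\Delta\beta n$.

For $0\le t\le\delta$ let $f_t=f+th/\delta$. Each particle enters a bounded number of terms, so $|\nabla f_t|^2\le Cs^2n/w^2$. For $\phi_t=e^{f_t}e^{-t(H-E_0)}\phi$, Eq. (10) yields

$$\frac{d}{dt}\|\phi_t\|^2=\Big\langle\phi_t\Big|\frac{2h}{\delta}+|\nabla f_t|^2\Big|\phi_t\Big\rangle-2\mathcal E(\phi_t)\le\Big(2\Delta\beta+\frac{Cs^2}{w^2}\Big)n\|\phi_t\|^2 .$$

Integrating, we get

$$\|e^{f+h}Te^{-f}\|\le\exp[(2\beta+Cc_1^2)sn]\le e^{sn/2}$$

once $\beta$ and $c_1$ are small. Multiplying by $\Pi'e^{-f-h}$ on the left and $e^f\Pi$ on the right proves (11).

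*Contours.* Take a grid of $N$ columns and more than $N$ rows, with one factor $T$ between successive rows. A *history* assigns a sign to every site. Its amplitude is

$$\mathcal A=\langle\Psi|\Pi_{\rm last}T\cdots T\,\Pi_{\rm first}|\Psi\rangle,$$

where each $\Pi$ projects on the signs of one row. These amplitudes need not be positive. Since $T\Psi=\Psi$, they sum to one.

Call two edges adjacent if they border a common bounded face. A *contour* is a connected component of the broken edges. Let $1_\gamma$ indicate that the edge set $\gamma$ is a contour of the history. It depends only on the sites of the faces touching $\gamma$, and there are at most $7|\gamma|$ of these.

For a family $\Gamma$ of distinct contours, fix the signs on these sites and sum over all other signs. The result is a matrix element of a product of operators $\Pi'T\Pi$. Distinct contours share no edge, and every edge lies in at least one ladder. Hence (11) gives

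$$\Big|\sum_{\rm histories}\mathcal A\prod_{\gamma\in\Gamma}1_\gamma\Big|\le\prod_{\gamma\in\Gamma}z^{|\gamma|},\qquad z=2^7e^{-s/6}. \tag{12}$$

Now take two sites $u=(i,0)$ and $v=(j,M)$ of the grid, and fix a path of at most $N+M$ edges between them. Let $\mathcal G$ be the set of possible contours that share an odd number of edges with this path. In every history,

$$\tau(u)\tau(v)=\prod_{\gamma\in\mathcal G}(1-2\cdot1_\gamma).$$

We expand the product and apply (12) to each term:

$$|\langle\tau_jT^M\tau_i\rangle-1|\le e^{2Z}-1,\qquad Z=\sum_{\gamma\in\mathcal G}z^{|\gamma|}. \tag{13}$$

No probabilistic union bound has been used, which is why fermions are included.

It remains to count contours. Each square contains an even number of edges of a contour. Therefore every path from $u$ to $v$ meets every $\gamma\in\mathcal G$.

A contour with $n$ edges lies in a rectangle with at most $n+1$ sites on a side. If $n\le N-2$, the complement of that rectangle in the grid is connected, so the rectangle contains $u$ or $v$. Longer contours contain an edge of the fixed path.

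At most $C^n$ connected sets of $n$ edges contain a given edge. With $\kappa=s/7$ and $\lambda_0$ large, it follows that

$$Z\le\sum_{n\ge1}Cn^2(Cz)^n+(N+M)\!\!\sum_{n\ge N-1}\!\!(Cz)^n\le e^{-\kappa}+(N+M)e^{-\kappa(N-1)} .$$

We conclude that

$$|\langle\tau_jT^M\tau_i\rangle-1|\le Ce^{-\kappa}\qquad\text{for }0\le M\le e^{\kappa(N-2)} . \tag{14}$$

The case $M=0$ is Theorem 1(a).

*Local order.* Equations (7) and (8) give $\langle|\eta_k|\rangle\ge1-\beta$. Together with (3), this implies

$$N^{-2}\Big\langle\Big(\sum_j(-1)^j\frac{2y_j}{w}\Big)^2\Big\rangle\ge1-2\beta-Ce^{-\kappa}.$$

If the rank-dependent sign $(-1)^j$ is replaced by $e^{iqx_j}$, with any fixed $q\ne0$, the same quantity tends to zero. This is Theorem 2, proved in Appendix C. That appendix also shows that there are excitations of energy at most $C/N$ in the reflection sector of $\Psi$. The ordered phase is therefore gapless.

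## V. Zero energy edge states

*The doublet.* For the outermost particle there is no string, so $\sigma_1$ is an edge observable. Let $\mu$ be the spectral measure of $H-E_0$ in the state $\sigma_1\Psi$. Apply (14) with $i=j=1$ and $M=\lfloor e^{\kappa(N-2)}\rfloor$:

$$\int(1-e^{-M\delta E})\,d\mu(E)\le Ce^{-\kappa}.$$

The weight above $E=1/M\delta$ is thus at most $Ce^{-\kappa}$. Since $1/M\delta\le C\sqrt g\,e^{-\kappa(N-2)}$, this proves Theorem 1(b).

Choose $\Psi$ with definite parity under $y\to-y$. Then $\sigma_1\Psi$ has the opposite parity. The lowest energies of the two sectors therefore differ by at most $C\sqrt g\,e^{-\kappa(N-2)}$.

*Tunneling.* An example of the operator $\mathcal C$ in Theorem 1(c) is the part of a wave-packet creation operator that places the new particle in bond $k$. Let $R=\min(k,N-k)$, and let $T'$ be the transfer operator for $N+1$ particles. For a unit vector $\Phi$ in the range of $P_<$, put $\Phi'=T'^{-R}\Phi$. Then

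$$\langle\Phi|\mathcal C|\Psi\rangle=\langle\Phi'|T'^R\,\mathcal C\,T^R|\Psi\rangle,\qquad\|\Phi'\|\le e^{\kappa R/2}, \tag{15}$$

because $gw^2/224=\kappa/2\delta$.

Expand (15) in histories on two grids of $R+1$ rows each, with $N$ and $N+1$ columns. Join the grids by links that connect each old particle to itself across $\mathcal C$. In terms of the unstaggered signs $\sigma$, a horizontal edge is broken when its signs agree. A vertical edge or link is broken when they differ. A history with a broken link has zero amplitude.

All faces are squares, except for one pentagon at the new particle. The product of $\sigma\sigma'$ around any face is $+1$. Hence the number of broken edges of a face has the same parity as its number of horizontal edges. That number is two for a square and three for the pentagon.

Every history thus has exactly one contour through the pentagon. Summed over the faces, the number of edges of this contour is odd. Interior edges are counted twice, so the contour must contain an edge of the outer boundary. It therefore has at least $R$ edges.

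The derivation of (12) applies again, with the extra factor $\|\Phi'\|\,\|\mathcal C\|$. Summing over the contour gives

$$|\langle\Phi|\mathcal C|\Psi\rangle|\le e^{\kappa R/2}\sum_{n\ge R}(Cz)^n\le Ce^{-\kappa R/2}.$$

Taking the supremum over $\Phi$ proves (4). Although the $(N+1)$-particle spectrum is gapless, a particle added in the bulk almost never lands in its low-energy part.

## VI. Conclusion

We have derived string order, the edge doublet and the bulk tunneling gap of the dipolar zigzag from the continuum Hamiltonian, for bosons and fermions. The string order holds uniformly in the particle number, and Eqs. (3) and (9) show that it saturates on the scale $gw^4\sim1$.

The results have the following limits.

- The channel has hard walls, the dipoles are normal to its plane, and the edges are physical ends. The walls realize the small, fixed zigzag amplitude used in Ref. [1]. A harmonic trap is not covered. Its classical transition is weakly first order [16], so a small amplitude cannot simply be assumed there.
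- The constants $w_0$ and $\lambda_0$ have not been evaluated.
- The logarithmic bound (5) is weaker than the power law predicted in Ref. [1], and it does not cover $q=0$.
- We have not derived the tunneling exponents or the nature of the transition.

The contour arguments use the interaction only through inequality (8). They would apply to any other trap for which that inequality can be established.

## Appendix A: Decomposition of the potential

We write $U$, up to a constant, as a sum of non-negative terms. Throughout, $n=j-i$ and $x_{ij}=x_j-x_i$.

Let the gaps $a_k^*$ minimize $U$ when all $y_i=0$, and put $\ell_{ij}=\sum_{l=i}^{j-1}a_l^*$. Force balance across bond $k$ reads

$$\sum_{i\le k<j}\ell_{ij}^{-4}=1. \tag{A1}$$

This gives $a^*_k\ge1$, and hence $\ell_{ij}\ge n$. At most $n$ pairs of range $n$ cross a bond, so $(a_k^*)^{-4}\ge2-\zeta(3)$ and $a_k^*\le1.06$. Equation (A1) also implies

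$$U=\sum_{i<j}\big(r_{ij}^{-3}+3x_{ij}\ell_{ij}^{-4}\big),\qquad U_*=4\sum_{i<j}\ell_{ij}^{-3}.$$

Let $b_0(t)=t^{-3}+3t-4$. Define $b=b_0$ for $t\ge1/4$, and continue it by its tangent line for smaller $t$. Then $b$ is convex, $0\le b\le b_0$, and $b(0)=252$. For small $|y|$, the function

$$W(t,y)=(t^2+y^2)^{-3/2}+3t-4+\tfrac32y^2 \tag{A2}$$

satisfies

$$W\ge0.99\,b(t)-C_0y^4\quad(t\ge0),\qquad W\le1.01\,b(t)+C_0y^4\quad(t\ge\tfrac14). \tag{A3}$$

Indeed, for $t\ge1/8$ we have $W=b_0-\frac32y^2(t^{-5}-1)+O(y^4)$ and $|t^{-5}-1|\le C\sqrt{b_0}$. The middle term is therefore at most $0.01\,b_0+Cy^4$ in modulus. For $t<1/8$ we have $W\ge(1/64+y^2)^{-3/2}-4\ge252\ge b(t)$.

Set $J=3w^2/8$ and

$$v_{ij}=4-(\eta_i+\eta_j)^2=(\eta_i-\eta_j)^2+2(1-\eta_i^2)+2(1-\eta_j^2).$$

Abbreviate $v_l=v_{l,l+1}$, $b_l=b(a_l/a_l^*)$ and $\nu_l=b_l+Jv_l$. The Cauchy–Schwarz and Jensen inequalities give

$$(\eta_i-\eta_j)^2\le v_{ij}\le n\sum_lv_l,\qquad \ell_{ij}\,b(x_{ij}/\ell_{ij})\le1.06\sum_lb_l , \tag{A4}$$

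where $l$ runs from $i$ to $j-1$.

With $\ell=\ell_{ij}$, define

$$e_{ij}=r_{ij}^{-3}+3x_{ij}\ell^{-4}-4\ell^{-3}+4J\ell^{-5}\,1_{n\ \rm odd}+C_0w^4\ell^{-7}.$$

Let $\Lambda_{ij}=v_{ij}$ for odd $n$, and $\Lambda_{ij}=-(\eta_i-\eta_j)^2$ for even $n$. Apply (A3) at $t=x_{ij}/\ell$ with transverse argument $(y_i-y_j)/\ell$:

$$0.99\,\frac{b(t)}{\ell^3}\ \le\ e_{ij}-\frac{J\Lambda_{ij}}{\ell^5}\ \le\ 1.01\,\frac{b(t)}{\ell^3}+\frac{2C_0w^4}{\ell^7}. \tag{A5}$$

The upper bound requires $t\ge1/4$.

The even pairs can be negative, so we compensate them using the nearest-neighbor terms. For $n\ge2$ put

$$\Phi_{ij}=e_{ij}+1_{n\ \rm even}\,Jn^{-4}\sum_lv_l,\qquad u_k=e_{k,k+1}-J\mu_kv_k .$$

Here $\mu_k$ is the sum of $n^{-4}$ over the even pairs that cross bond $k$, so $\mu_k\le\zeta(3)/8<0.151$. Then

$$U=\text{const}+\sum_ku_k+\sum_{n\ge2}\Phi_{ij}.$$

We drop the constant in Appendix B. Since $0.99/1.06^3>0.59$ and $1.06^{-5}-0.151>0.59$, Eqs. (A4) and (A5) give

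$$u_k\ge0.59\,\nu_k,\qquad\Phi_{ij}\ge0 \tag{A6}$$

for all configurations. When $x_{ij}\ge\ell_{ij}/4$ they also give

$$\Phi_{ij}\le1.08\,n^{-4}\sum_l\nu_l+Cw^4n^{-7}. \tag{A7}$$

The same upper bound holds for $u_k$, with $n=1$.

## Appendix B: The local energy inequality

We cut the chain into blocks and show that they can be rejoined at small cost. Put

$$\xi=g^{-1/4},\qquad\alpha=\lambda^{-1/3},\qquad\varepsilon=gw^2(\alpha+w^2).$$

Then $1\le\sqrt g\le\varepsilon$, and $\varepsilon/g$ can be made arbitrarily small by the choice of $w_0$ and $\lambda_0$.

### 1. Blocks

For a block of ranks $I=\{p,\dots,p'\}$, let $U_I$ be the sum of the terms $u_k$ and $\Phi_{ij}$ inside $I$. Freeze the two end particles at given positions. The interior particles move between them with the given statistics, with Dirichlet side walls and free boundary conditions at $x_p$ and $x_{p'}$.

Let $H_I$ be their kinetic energy plus $gU_I$. Let $e(I)$ be the infimum of its lowest eigenvalue over the end positions. For a single particle set $e(I)=0$.

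Removing a set $A$ of bonds splits $I$ into blocks $I'$. Discard the non-negative terms $\Phi_{ij}$ that join different blocks, and the kinetic energies of the new end particles. Bound the remaining terms of each $I'$ by holding all other particles fixed. This gives

$$H_I\ge\sum_{I'}e(I')+g\sum_{k\in A}u_k. \tag{B1}$$

We shall prove, by induction on the size of $I$, that there is an absolute constant $K$ such that

$$e(I)\le e(I_L)+e(I_R)+K\varepsilon \tag{B2}$$

whenever one bond splits $I$ into $I_L$ and $I_R$. If (B2) holds for $I$ and all smaller blocks, then iterating it in (B1) gives

$$H_I-e(I)\ge\sum_{k\in A}(gu_k-K\varepsilon) \tag{B3}$$

for all $A$ and all end positions. The constants $C$ below do not depend on $K$, provided $(K+1)\varepsilon/g$ is small. We may therefore fix $K$ first, and $w_0,\lambda_0$ afterwards.

### 2. Trial states for a block

Suppose that (B3) holds for $I$. We construct a state of all its particles, including the ends, with three properties.

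1. Its energy, including the kinetic energy of the ends, is at most $e(I)+C\varepsilon$.
2. Each end lies within $\xi$ of a fixed axial position and within $\alpha w$ of a fixed wall.
3. For every $n\ge1$, the $n$th particle from either end is at an axial distance of at least $n/2-2\xi$ from that end.

For a single particle a wave packet suffices. Otherwise we proceed in three steps.

*Removing clusters.* Choose end positions for which the ground state $\psi$ of $H_I$ has energy at most $e(I)+\varepsilon$. Let $d_n$ be the axial distance from one end to the $n$th particle from it. Take a function $G(d_n)$ that equals one for $d_n\le0.6n$, vanishes for $d_n\ge0.7n$, and has slope at most $10/n$.

On its support, (A4) and (A6) bound the sum of $u_k$ over the first $n$ bonds from below by $0.55\,n\,b(0.7)\ge n/2$. Apply (B3) to $G\psi$, and use (10) for $H_I$:

$$(gn/2-K\varepsilon n-\varepsilon)\,\|G\psi\|^2\le50/n^2 .$$

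Thus $d_n\le0.6n$ has probability at most $C/gn^3$. The sum of these probabilities over $n$ and both ends is less than $1/2$.

Let $X=\min(d_n-n/2)$, where the minimum is over $n$ and both ends. This function is 1-Lipschitz. Multiply $\psi$ by $\min(1,10\max(X,0))$ and normalize. By (10) the energy rises by at most $100$. Now $d_n\ge n/2$ throughout the support.

*Moving the ends to the walls.* Keep the interior wave function fixed and vary $y_p$. For a pair with axial separation $x\ge1/2$ and transverse separation $y$,

$$\partial_y^2r^{-3}=(12y^2-3x^2)/r^7<0 .$$

For $x\le1.2$ and small $w$, this derivative is below $-1.1$. By (B3), the expectation of $u_p$ is at most $(K+C)\varepsilon/g$. Hence $a_p\le1.2$ with probability at least $1/2$. The dipolar terms therefore contribute less than $-0.55$ to the second derivative of the expectation of $U_I$.

The only other term containing $y_p$ is $Jv_p$, with a coefficient between $-\mu_p$ and $0$. It contributes at most $3\mu_p<0.46$. The energy is thus concave in $y_p$, and we can move $y_p$ to one of the walls without raising it. We then do the same for $y_{p'}$.

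*Unfreezing the ends.* Replace each end by a wave packet. In $x$ it is even about the frozen position and has half-width $\xi$. In $y$ it is supported within $\alpha w$ of the wall. The packets are disjoint from each other and from the support of the interior particles. Symmetrization or antisymmetrization therefore adds no cross terms.

The kinetic cost is $C(\xi^{-2}+\alpha^{-2}w^{-2})$. Since $d_n\ge n/2$, the axial second derivatives of $U_I$ with respect to the ends are bounded by $C$, and the transverse first derivatives by $Cw$. The first-order axial term averages to zero. The potential cost is thus at most $Cg(\xi^2+\alpha w^2)$. Both costs are at most $C\varepsilon$, which completes the construction.

Applying (B3) at each fixed position of the ends, and then (A6), shows that in this state every bond $l$ of $I$ satisfies

$$\langle g\nu_l\rangle\le(K+C)\varepsilon/0.59 . \tag{B4}$$

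### 3. Joining two blocks

Let bond $k$ split $I$. By the induction hypothesis, trial states exist for $I_L$ and $I_R$. Translate the right one so that the centers of packets $k$ and $k+1$ are a distance $a_k^*$ apart. If necessary, reflect it so that these packets lie at opposite walls. Then form the (anti)symmetrized product. Its energy is an upper bound on $e(I)$, as one sees by dropping the kinetic energy of its two ends.

On the new bond, $g\nu_k$ and $gu_k$ are at most $C\varepsilon$. Every pair that crosses the bond has $x_{ij}\ge(n-1)/2+1-6\xi\ge n/2$, so (A7) applies.

At most $n$ pairs of range $n$ cross the bond, and each spans $n-1$ other bonds. Moreover,

$$\sum_{n\ge2}n(n-1)n^{-4}=\zeta(2)-\zeta(3)<0.443 .$$

Using (B4), we obtain

$$e(I)-e(I_L)-e(I_R)\le\frac{1.08\times0.443}{0.59}K\varepsilon+C\varepsilon\le(0.82K+C)\varepsilon .$$

The choice $K=C/0.18$ closes the induction and proves (B2).

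### 4. The full chain

Take $I=\{1,\dots,N\}$. The trial state gives $E_0\le e(I)+C\varepsilon$. Dropping the kinetic energy of the two ends and using (B3), we find for every set $A'$ of bonds

$$H-E_0\ge\sum_{l\in A'}(0.59\,g\nu_l-C\varepsilon). \tag{B5}$$

All terms are translation invariant, so this also holds with the center of mass removed.

If $a_{k-1},a_k,a_{k+1}\ge1/2$, then $D_k=1-\eta_k\eta_{k+1}\le v_k/2$. Otherwise one of the corresponding $b_l$ is at least $b(1/2)=5.5$, while $D_k\le2$. In either case

$$D_k\le(\nu_{k-1}+\nu_k+\nu_{k+1})/2J ,$$

with terms for nonexistent bonds omitted. Let $A'$ consist of $A$ and its neighboring bonds. Then $|A'|\le3|A|$ and $\sum_AD_k\le4w^{-2}\sum_{A'}\nu_l$. Inserting this in (B5) proves (8).

## Appendix C: Absence of Bragg peaks and of a gap

Constants in this appendix may depend on $g$ and $w$. A product of wave packets gives $E_0\le CN$. Every term of (1) is non-negative, so each obeys the same bound in expectation.

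### 1. Current fluctuations

Fix a wave number $0<k\le1$. We work with functions that are periodic under a common translation of all particles by $2\pi/k$. On this space $H\ge E_0$, and $\Psi$ is still a ground state.

For $\theta(x)=\cos kx$ or $\sin kx$, let $\mathcal J=\frac12\sum_j\{\theta(x_j),p_j\}$, with $p_j=-i\partial_{x_j}$. This operator generates the unitary action $V_t$ of the flow $\varphi_t$ of $\theta$. The energy of $V_t\Psi$ is obtained from that of $\Psi$ by the replacements

$$x_{ij}\to\int_{x_i}^{x_j}\varphi_t'\,dx,\qquad\partial_{x_j}\Psi\to\frac1{\varphi_t'}\Big(\partial_{x_j}\Psi-\frac{\varphi_t''}{2\varphi_t'}\Psi\Big).$$

For $|t|\le1$, the first two $t$-derivatives of $\varphi_t'$ are $O(k)$ and $O(k^2)$. Those of $\varphi_t''$ are $O(k^2)$ and $O(k^3)$. The second $t$-derivative of the energy is therefore at most $Ck^2(E_0+N)$.

The energy is minimal at $t=0$, so $\mathcal E(V_t\Psi-\Psi)=\mathcal E(V_t\Psi)\le Ct^2k^2N$. Dividing by $t^2$ and using lower semicontinuity of $\mathcal E$, we get $\mathcal E(\mathcal J\Psi)\le Ck^2N$.

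Let $\Theta=\sum_j\vartheta(x_j)$, where $\vartheta'=\theta$. Then $(H-E_0)\Theta\Psi=-i\mathcal J\Psi$, and (10) gives $\mathcal E(\Theta\Psi)\le N/2$. By the Cauchy–Schwarz inequality for $\mathcal E$,

$$\|\mathcal J\Psi\|^2\le\mathcal E(\mathcal J\Psi)^{1/2}\mathcal E(\Theta\Psi)^{1/2}\le CkN. \tag{C1}$$

### 2. Proof of Theorem 2

Since $S(-q)=S(q)$, take $q>0$. Set $O_q=\sum_j(2y_j/w)e^{iqx_j}$ and $B=\frac12\sum_j\{e^{-ikx_j},p_j\}$. Direct differentiation gives

$$[B,O_{q+k}\overline{O_q}]=(q+k)|O_q|^2-q|O_{q+k}|^2 .$$

Take the expectation, and use $|O_q|\le N$ together with (C1):

$$(q+k)S(q)-qS(q+k)\le C\sqrt{kN\,S(q+k)} .$$

For $1/N\le k\le1$ we have $S(q+k)\le\sqrt{kN\,S(q+k)}$, because $S\le1$. It follows that

$$S(q)^2/k\le C(1+q^{-1})^2\,N\,S(q+k). \tag{C2}$$

The Fourier transform of $(1-|x|)_+$ is non-negative, and it exceeds $0.9$ for $|k|\le1$. Hence

$$N^2\!\int_0^1\!S(q+k)\,dk\le C\sum_{i,j}\big\langle(1-|x_{ij}|)_+\big\rangle\le C\Big(N+\sum_{i<j}\langle r_{ij}^{-3}\rangle\Big)\le CN .$$

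Integrating (C2) over $1/N\le k\le1$ now proves (5).

### 3. The breathing mode

Assume the conditions of Theorem 1, and return to the space with the center of mass $\bar x$ removed. Take $\Theta=\frac12\sum_j(x_j-\bar x)^2$. Eigenfunctions decay exponentially in the confining potential [17], so $\Theta\Psi$ lies in the form domain.

As before, $(H-E_0)\Theta\Psi=-i\mathcal J\Psi$, where $\mathcal J$ now generates axial dilations. The flow argument gives $\mathcal E(\mathcal J\Psi)\le CN$, and (10) gives $\mathcal E(\Theta\Psi)=\langle\Theta\rangle$. These are the third and first moments of the spectral measure of $\Theta\Psi$.

Since $2a_k\ge\chi(a_k)\ge1-D_k$, Eq. (8) implies $\langle a_k\rangle\ge(1-\beta)/2$. Thus $\langle\Theta\rangle=\frac1{2N}\sum_{i<j}\langle x_{ij}^2\rangle\ge N^3/C$. The ratio of the two moments shows that there is an excitation with $0<E\le C/N$. Because $\Theta$ is even under reflection, it lies in the same sector as $\Psi$.
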